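\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Squares with three nonzero digits: the middle exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Scheerer showed that, for an odd prime $q$, the nontrivial solutions of
$$
Y^2=t^2+Mq^m+Nq^n, \qquad t^2,|M|,N<q, \quad n>m>0,
$$
have $m\le 3$, and suggested that in fact $m\le 2$. We prove the latter bound, which is best possible, for every prime $q>10^{1000}$. Over all odd primes it has at most finitely many exceptions, and these are effectively computable. We also bound $m$ for an arbitrary base $q$, and deduce an effective description of the squares with three nonzero decimal digits. The proofs combine Pad\'e approximation with the method of Thue and Siegel.
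\end{abstract}

\maketitle

\section{Introduction}

Fix an integer base $q\ge 2$. One expects a large square to have many nonzero base-$q$ digits, unless an identity such as $(1+q^b)^2=1+2q^b+q^{2b}$ is responsible. For three digits this was confirmed by Corvaja and Zannier \cite{CZ}. Their proof uses the Subspace Theorem, and so gives no bound for the finitely many squares which escape such identities.

Effective results are known for special bases. Szalay \cite{Sz} settled the case $q=2$, using work of Beukers \cite{Beu}, and Bennett \cite{Be} the case $q=3$. Bennett and Scheerer \cite{BS} added $q=4,5,8$ and $16$. Their method requires a prime power divisor of $q$ exceeding $q^{3/4}$, and therefore misses the decimal system. One consequence of the present work is the following.

\begin{theorem}\label{ten}
There is an effectively computable constant $c_0$ with the following property. If $Y>c_0$ is an integer not divisible by $10$, and $Y^2$ has at most three nonzero decimal digits, then $Y=r\cdot 10^b+t$ with $b \ge 1$, $r,t\in\{1,2,3\}$ and $rt\le 4$.
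\end{theorem}

Our principal concern is the equation behind these results,
\begin{equation}\label{eq}
Y^2=t^2+Mq^m+Nq^n,
\end{equation}
to be solved in integers with
\begin{equation}\label{cond}
t,Y,N\ge 1, \qquad |M|,N,t^2\le q-1, \qquad 1\le m<n.
\end{equation}
Call a solution \emph{trivial} if $M^2q^{2m}=4t^2Nq^n$, so that the right side of (\ref{eq}) is the expanded square of a binomial. For an odd prime $q$, this means that $n=2m$, $N=Y_0^2$, $M=\pm 2tY_0$ and $Y=Y_0q^m\pm t$ for a positive integer $Y_0$. Luca \cite{Lu} solved (\ref{eq}) for odd prime $q$ when $t=|M|=N=1$. The main theorem of Bennett and Scheerer \cite[Theorem 1.3]{BS} states that every nontrivial solution with $q$ an odd prime has $m\le 3$. They considered it likely that $m\le 2$. Our main result proves this for all large $q$.

\begin{theorem}\label{main}
Let $q>10^{1000}$ be a prime or, more generally, a power of an odd prime which does not divide $t$. Then every nontrivial solution of (\ref{eq}) with (\ref{cond}) has $m\le 2$.
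\end{theorem}

\begin{corollary}\label{finite}
There are only finitely many nontrivial solutions $(q,Y,t,M,N,m,n)$ of (\ref{eq}) with (\ref{cond}) in which $q$ is an odd prime and $m\ge 3$. They can be effectively determined.
\end{corollary}

The bound $m\le 2$ is attained for every odd $q$, since
$$
(q^2-1)^2=1+(q-2)q^2+(q-1)q^3.
$$
It does not hold for all bases: if $q=4t^2$, then
$$
\left(t(2q^2-1)\right)^2=t^2+(q-1)q^3+(q-1)q^4.
$$
We do not prove that the finite set in Corollary \ref{finite} is empty. The case $m=3$, with $q$ a prime below $10^{1000}$, is reduced to a finite but impractical computation.

To treat an arbitrary base, put
$$
\delta(q)=\min\left\{\frac{|\log (q_1/q_2)|}{\log q} \; : \; q=q_1q_2,\ \gcd(q_1,q_2)=1\right\}.
$$
Thus $\delta(q)=1$ for prime powers. Since $q_1\ne q_2$, we always have $\delta(q)\ge 1/(2\sqrt q\log q)$.

\begin{theorem}\label{all}
There is an effectively computable absolute constant $c_1$ such that, for every integer $q\ge 2$, every nontrivial solution of (\ref{eq}) with (\ref{cond}) satisfies
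$$
m\le c_1\,\delta(q)^{-18}.
$$
In particular, for each $q$ the nontrivial solutions are finite in number and can be effectively determined.
\end{theorem}

For example, for each $\epsilon>0$, the exponent $m$ is bounded uniformly over all bases having a prime power divisor greater than $q^{1/2+\epsilon}$. Our method also bounds $n$ in part of the range $m\le 2$.

\begin{theorem}\label{small}
Let $0<\theta\le 1$, and let $q$ be a prime exceeding an effectively computable constant which depends only on $\theta$. Then every solution of (\ref{eq}) with (\ref{cond}), $m\le 2$ and $0<t^2|M|\le q^{m-\theta}$ has $n\le 1010/\theta$.
\end{theorem}

The Pad\'e approximants of \cite{BS} produce integers which are linear in $Y$ and divisible by a high power of $q$. When $m=3$ and $|M|$, $t^2$ are close to $q$, this power exceeds the size of the integer by at most a bounded power of $q$, and that gain is lost to constants growing exponentially with $n$. We therefore use Pad\'e approximants only for $n<500m$. For larger $n$ we regard $t$ and $Y$ as two $q$-adic approximations to $\sqrt{t^2+Mq^m}$, and construct an auxiliary polynomial of degree up to nine in $Y$, supported on a suitably chosen polygon. The gain is then a power of $q^n$.

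The use of one good approximation to control another, with a Wronskian to secure nonvanishing, goes back to Thue and Siegel. It was developed as an effective tool by Bombieri \cite{Bo} and by Bombieri and Mueller \cite{BM}. The last two steps in the proof of Theorem \ref{all} are variants of Runge's method, in the spirit of Bombieri \cite{Bo2} and Levin \cite{Le}. For related work on higher powers and on four digits, see \cite{BB}, \cite{CZ2} and \cite{DNR}.

\section{Three digits: preliminary reductions}\label{prelim}

We write $[x]$ for the integer part of $x$, and $v_p$ for the valuation on $\overline{\mathbb Q}_p$ with $v_p(p)=1$. For a polynomial $f$, we let $\|f\|$ be the sum of the absolute values of its coefficients. The roots of a nonzero $f\in\mathbb Z[x]$ have modulus at most $\|f\|$.

Given a solution of (\ref{eq}) with (\ref{cond}), put
$$
D=t^2+Mq^m, \qquad \rho=n/m, \qquad \delta=\delta(q).
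$$
From (\ref{cond}),
\begin{equation}\label{sizes}
0<|D|<q^{m+1}, \qquad q^n-q^{m+1}<Y^2<q^{n+1}, \qquad Y^2\ne t^2.
\end{equation}

Suppose first that $M=0$. Then $(Y-t)(Y+t)=Nq^n$, and the greatest common divisor of the two factors divides $2t$. Hence $q=q_1q_2$, with $q_1,q_2$ coprime, $q_1^n\mid 2t(Y-t)$ and $q_2^n\mid 2t(Y+t)$. The larger of $q_1,q_2$ is at least $q^{(1+\delta)/2}$, while $0<2t|Y\pm t|<4q^{n/2+1}$. It follows that $q^{\delta n/2-1}<4$. So $n<6/\delta$ in general, and $n\le 2$ if $q\ge 16$ is a prime power. This proves the bounds for $m$ in Theorems \ref{main} and \ref{all} when $M=0$. \emph{In Sections \ref{gap} to \ref{general}, we assume that $M\ne 0$ when bounding $m$ or $n$.}

Let $\sigma$ be the largest divisor of $2t^2$ composed of primes dividing $q$, so that $\sigma<q^2$. For $p\mid q$, put
$$
\lambda_p=\max\{0,\ v_p(q)-v_p(\sigma)/m\}.
$$

\begin{lemma}\label{signs}
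For each prime $p\mid q$, there are a square root $\eta_p\in\overline{\mathbb Q}_p$ of $D$ and a sign $\varepsilon_p$ such that
$$
v_p(t-\eta_p)\ge m\lambda_p \quad\mbox{and}\quad v_p(Y-\varepsilon_p\eta_p)\ge n\lambda_p.
$$
\end{lemma}

\begin{proof}
We may suppose that $\lambda_p>0$. Then $v_p(t^2)<mv_p(q)$, so any square root $\eta$ of $D$ has $v_p(\eta)=v_p(t)$. In each of the products
$$
(t-\eta)(t+\eta)=-Mq^m, \qquad (Y-\eta)(Y+\eta)=Nq^n,
$$
the factors differ by $2\eta$. So one factor has valuation at most $v_p(2t)\le v_p(\sigma)$, and the other satisfies the stated inequality.
\end{proof}

Let $q_\pm$ be the product of the $p^{v_p(q)}$ with $\varepsilon_p=\pm1$. From now on we allow $Y$ to be negative. Changing its sign if necessary, we arrange that
\begin{equation}\label{unbalanced}
q_+/q_-\ge q^\delta.
\end{equation}
If $q$ is a power of an odd prime $p\nmid t$, then $\sigma=1$, $q_+=q$ and
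\begin{equation}\label{cong}
\eta_p\equiv t \pmod{q^m}, \qquad Y\equiv\eta_p \pmod{q^n}.
\end{equation}

\section{Pad\'e approximants and a gap between the exponents}\label{gap}

In this section we prove the following.

\begin{lemma}\label{gaplemma}
Under the hypotheses of Theorem \ref{main}, every nontrivial solution with $m\ge 3$ has $n\ge 500m$.
\end{lemma}

\subsection{The approximants}

\begin{lemma}\label{pade}
Let $n_1\ge 1$ and $n_2=[n_1/3]$. There are $P,Q\in\mathbb Z[x]$, of degrees exactly $n_1$ and $n_2$ and without a common root, such that $\|P\|,\|Q\|\le 2\cdot 12^{n_1}$ and
\begin{equation}\label{order}
P(x)-(1+x)^{1/2}Q(x)\in x^{n_1+n_2+1}\,\mathbb Z[1/2][[x]].
\end{equation}
\end{lemma}

\begin{proof}
We take the classical Pad\'e approximants (see \cite[Section 4]{BS}), scaled to have integer coefficients:
\begin{align*}
P(x)&=4^{n_1}\sum_{j=0}^{n_1}\binom{n_2+1/2}{j}\binom{n_1+n_2-j}{n_2}x^j,\\
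Q(x)&=4^{n_1}\sum_{j=0}^{n_2}\binom{n_1-1/2}{j}\binom{n_1+n_2-j}{n_1}x^j.
\end{align*}
They have the stated degrees and satisfy (\ref{order}), and $Q(0)\ne0$. The polynomial
$$
2(1+x)(P'Q-PQ')-PQ=2(1+x)^{3/2}Q^2\left(\frac{P}{(1+x)^{1/2}Q}\right)'
$$
has degree exactly $n_1+n_2$, because $2(n_1-n_2)\neq 1$. By (\ref{order}) it is divisible by $x^{n_1+n_2}$. It is therefore a monomial, and so $P$ and $Q$ have no common root.

Since $\sum_j|\binom{1/2}{j}|=2$, we have $\sum_j|\binom{n_2+1/2}{j}|\le 2^{n_2+1}$. Also $\binom{n_1+n_2}{n_2}\le(3/2)^{n_1}3^{n_2}$. Hence $\|P\|\le 2\cdot 6^{n_1+n_2}\le 2\cdot 12^{n_1}$. Finally, $4^{-n_1}\|Q\|$ is at most the coefficient of $x^{n_2}$ in $(1+x)^{n_1}(1-x)^{-n_1-1}$. Evaluating this series at $x=1/8$ bounds that coefficient by $\frac87\,8^{n_2}(9/7)^{n_1}<2\cdot 3^{n_1}$.
\end{proof}

\subsection{Proof of Lemma \ref{gaplemma}}

Suppose that $m\ge 3$ and $n<500m$. Choose $n_1=[(n-1)/(m+1)]$ and $n_2=[n_1/3]$, so that
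\begin{equation}\label{range}
(m+1)n_1+1\le n\le (m+1)(n_1+1).
\end{equation}
If $n_1=0$, then $n=m+1$ and $0<|Y-t|<2q^{m/2+1}<q^m$, contrary to (\ref{cong}). So $n_1\ge 1$. Take $P,Q$ from Lemma \ref{pade} and put $H_0=2\cdot 12^{n_1}$. We have $n_1\le 374$ if $m=3$, and $n_1\le 499$ in general. Thus
\begin{equation}\label{H0}
H_0<10^{404}\ \mbox{ if } m=3, \qquad H_0<10^{539}\ \mbox{ if } m\ge 4.
\end{equation}

Put $x_0=Mq^m/t^2$, so that $|x_0|>q^2$, and consider the integer
$$
\Omega=t^{2n_1}P(x_0)-t^{2n_1-1}\,Y\,Q(x_0).
$$
The binomial series for $t(1+x_0)^{1/2}$ converges $p$-adically to $\eta_p$. By (\ref{cong}) and (\ref{order}), $\Omega$ is divisible by $q^\mu$, where $\mu=\min\{n,\ m(n_1+n_2+1)\}$. On the other hand,
$$
|\Omega|\le H_0\left(q^{(m+1)n_1}+q^{n/2+n_1+mn_2}\right).
$$
The first exponent is at most $\mu-1$, by (\ref{range}) and the inequality $m(n_2+1)\ge n_1+1$. For the second, put $\omega=1/2+(m-3)n_1/6$. Then (\ref{range}) gives
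\begin{align*}
n-(n/2+n_1+mn_2)&\ge\omega,\\
m(n_1+n_2+1)-(n/2+n_1+mn_2)&\ge 1+(m-3)(n_1+1)/2\ge\omega.
\end{align*}
Hence $|\Omega|\le H_0(q^{-1}+q^{-\omega})q^\mu<q^\mu$. Here we have used (\ref{H0}) and, for $m\ge4$, the inequality $q^\omega>12^{n_1}q^{1/2}$. It follows that $\Omega=0$, that is,
\begin{equation}\label{equal}
tP(x_0)=YQ(x_0).
\end{equation}

Suppose that $n_2\ge 1$. Write $x_0=\alpha/\beta$ in lowest terms, so that $q^m\mid\alpha$, and put $P^*=\beta^{n_1}P(x_0)$ and $Q^*=\beta^{n_2}Q(x_0)$. As $|x_0|>2H_0$, we have $|Q^*|\ge q^{mn_2}/2$. By (\ref{equal}), $Q^*$ divides $tP^*$. Since $\alpha$ and $\beta$ are coprime, $\gcd(P^*,Q^*)$ divides the resultant of $P$ and $Q$. This resultant is nonzero, and of absolute value at most $H_0^{n_1+n_2}\le H_0^{6n_2}$. Therefore $q^{mn_2}\le 2tH_0^{6n_2}$, and so $q^{m-1/2}\le 2H_0^6$. This contradicts (\ref{H0}).

So $n_2=0$, and $P/Q$ is the Taylor polynomial of $(1+x)^{1/2}$ of degree $n_1\in\{1,2\}$. If $n_1=1$, then $Y=t+Mq^m/(2t)$ and the solution is trivial. If $n_1=2$, then
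$$
8t^3Y=8t^4+4t^2Mq^m-M^2q^{2m},
$$
so $M=tM_1$ for a nonzero integer $M_1$. Substituting in (\ref{eq}), we obtain
$$
64t^2Nq^n=M_1^3q^{3m}(M_1q^m-8t).
$$
The last factor is coprime to $q$, so it divides $64t^2N<64q^2$. But its absolute value exceeds $q^3/2$. This contradiction proves Lemma \ref{gaplemma}. \qed

\section{An auxiliary polynomial in two variables}\label{aux}

Here $q\ge 2$ is arbitrary. We use Siegel's lemma in the following form \cite[Lemma 2.9.1]{BG}: a system of $R \ge 1$ homogeneous linear equations in $S>R$ unknowns, with integer coefficients of absolute value at most $B$ (where $B \geq 1$), has a nonzero integer solution with entries of absolute value at most $(SB)^{R/(S-R)}$.

\subsection{The construction}

Let $e,k$ be positive integers. Let $\mathcal S$ be a set of $S$ pairs $(i,j)$ of nonnegative integers, and $K$ a real number, such that
\begin{equation}\label{support}
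2i+j\le e, \quad j\le k \quad\mbox{and}\quad t^{e-2i-j}|D|^i|Y|^j\le q^K \qquad\mbox{for all } (i,j)\in\mathcal S.
\end{equation}
By (\ref{cond}) and (\ref{sizes}), the last inequality holds whenever
\begin{equation}\label{suffices}
e/2+mi+nj/2\le K.
\end{equation}
Let $R(L)$ be the number of pairs $(a,b)$ of nonnegative integers with $ma+nb<L$. Choose real numbers $L_+>L_-\ge 0$, put $R=R(L_+)+R(L_-)$, and suppose that $S>R$. Set
$$
H=(2^eS)^{S/(S-R)}.
$$

We seek a polynomial
$$
g(T,Z)=\sum_{(i,j)\in\mathcal S}c_{ij}\,T^{e-2i-j}Z^j
$$
such that, for each choice of sign, the coefficient of $(T-1)^a(Z\mp1)^b$ in its Taylor expansion at $(1,\pm1)$ vanishes whenever $ma+nb<L_\pm$. These are $R$ linear equations, with integer coefficients of absolute value at most $2^e$. Siegel's lemma gives a nonzero such $g\in\mathbb Z[T,Z]$ with
\begin{equation}\label{height}
2^e\|g\|\le H.
\end{equation}
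Write $g^{[\nu]}=\frac1{\nu!}\,\partial^\nu g/\partial T^\nu$. For $0\le\nu\le e$ and any square root $\eta$ of $D$, the number
\begin{equation}\label{Lambda}
\Lambda_\nu=\eta^{e-\nu}g^{[\nu]}\!\left(\frac t\eta,\frac Y\eta\right)
=\sum_{(i,j)\in\mathcal S}c_{ij}\binom{e-2i-j}{\nu}t^{e-2i-j-\nu}D^iY^j
\end{equation}
is a rational integer, independent of $\eta$.

\subsection{Divisibility and nonvanishing}

\begin{lemma}\label{divis}
If $\Lambda_\nu\ne0$, then $q_+^{L_+}q_-^{L_-}\le H\,q^{K+m\nu}\,\sigma^{L_+/m}$.
\end{lemma}

\begin{proof}
By (\ref{support}) and (\ref{height}), $|\Lambda_\nu|\le Hq^K$. Let $p\mid q$, and let $L$ be $L_+$ or $L_-$ according to the sign $\varepsilon_p$. Expanding $g$ at $(1,\varepsilon_p)$, we find that
$$
\Lambda_\nu=\sum_{a,b}\gamma_{ab}\binom a\nu(t-\eta_p)^{a-\nu}(Y-\varepsilon_p\eta_p)^b\,\eta_p^{\,e-a-b},
$$
where the $\gamma_{ab}$ are integers and the sum is over pairs with $a\ge\nu$, $a+b\le e$ and $ma+nb\ge L$. Lemma \ref{signs} gives
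$$
v_p(\Lambda_\nu)\ge(L-m\nu)\lambda_p\ge (L-m\nu)v_p(q)-L_+v_p(\sigma)/m.
$$
Taking the product over $p\mid q$ proves the lemma.
\end{proof}

Let $\Delta=|D|/\gcd(D,t^2)$ be the denominator of $t^2/D$. If $m\ge 2$, then
\begin{equation}\label{Delta1}
\Delta\ge q^m/t^2-1\ge q^{m-1}.
\end{equation}
If $\gcd(t,q)=1$, then $\gcd(D,t^2)$ divides $M$, and so, for every $m$,
\begin{equation}\label{Delta2}
\Delta\ge q^m-t^2.
\end{equation}

\begin{lemma}\label{nonzero}
If $H<q^{n-m-2}$, then there is a $\nu$ with $0\le\nu\le e$, $\Lambda_\nu\ne0$ and $\Delta^{\nu-k}\le H^{k+1}$.
\end{lemma}

\begin{proof}
Let $\eta$ be a complex square root of $D$. The coefficient in $g$ of any power of $T$ has the form $\varphi(Z^2)$ or $Z\varphi(Z^2)$, with $\varphi\in\mathbb Z[x]$ and $\|\varphi\|\le H$. By (\ref{sizes}), $Y^2/|D|>q^{n-m-1}-1>H$, so $Y^2/D$ is not a root of any nonzero such $\varphi$. Thus $g(T,Y/\eta)$ is not identically zero. Let $\nu$ be its order of vanishing at $T=t/\eta$. Then $\nu\le e$ and $\Lambda_\nu\ne0$. We may suppose that $\nu>k$.

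Write $g=\sum_{j=0}^k g_j(T)Z^j$, and choose from the $g_j$ a basis $f_1,\dots,f_r$ of the space they span. Here $r\le k+1$. The Wronskian
$$
W=\det\left(f_l^{[a]}\right)_{0\le a<r,\ 1\le l\le r}
$$
is a nonzero polynomial with integer coefficients, and
$$
\|W\|\le\prod_l\sum_a\|f_l^{[a]}\|\le(2^e\|g\|)^r\le H^{k+1}.
$$
As $g(T,Y/\eta)$ is a nonzero linear combination of the $f_l$, it may replace one of them, at the cost of multiplying $W$ by a nonzero constant. So $W$ vanishes at $t/\eta$ to order at least $\nu-r+1\ge\nu-k$.

Each $f_l$ is even or odd, and hence $W=W_1(T^2)$ or $TW_1(T^2)$ with $W_1\in\mathbb Z[x]$. The nonzero rational number $t^2/D$ is a root of $W_1$ of multiplicity at least $\nu-k$. By Gauss's lemma, $\Delta^{\nu-k}$ divides the leading coefficient of $W_1$, and the result follows.
\end{proof}

\begin{lemma}\label{combined}
Suppose that $q$ is a power of an odd prime not dividing $t$, that $2t^2\le q^m$, and that $H<q^{n-m-2}$. Then
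$$
q^{L_+-K-mk}\le 2^eH^{k+2}.
$$
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma \ref{nonzero}. By (\ref{Delta2}), $\Delta\ge q^m/2$, so $q^{m(\nu-k)}\le 2^eH^{k+1}$. Now apply Lemma \ref{divis}, with $q_+=q$ and $q_-=\sigma=1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{small}}

\subsection{Proof of Theorem \ref{main}}

Suppose that there is a nontrivial solution with $m\ge3$. By Lemma \ref{gaplemma}, $\rho=n/m\ge500$. In Section \ref{aux}, take
$$
e=[36\rho/5]+2, \quad k=9, \quad L_+=6n, \quad L_-=0, \quad K=29n/5+1,
$$
and let $\mathcal S$ consist of the pairs $(i,j)$ with
$$
0\le j\le 9, \qquad 0\le i\le\rho\left(\frac{18}5-\frac12\max\{j-2,0\}\right).
$$
For these pairs we have $2i+j\le 36\rho/5+2$ and $mi+nj/2\le 23n/5$. Since $m\ge3$, we also have $e/2\le 6n/5+1$. Thus (\ref{suffices}) and (\ref{support}) hold. Counting pairs, we find that
$$
22\rho<S\le 22\rho+10, \qquad R=\sum_{c=1}^6\lceil c\rho\rceil\le 21\rho+6.
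$$
As $\rho\ge500$, it follows that $S>R$,
$$
\frac S{S-R}\le\frac{22\rho}{\rho-6}<22.3 \quad\mbox{and}\quad
2^eS\le 2^{7.2\rho+2}\cdot 23\rho<10^{2.18\rho}.
$$
Hence $H<10^{48.7\rho}<q^\rho<q^{n-m-2}$, and Lemma \ref{combined} yields
$$
q^{m(\rho/5-9)-1}\le 2^eH^{11}<10^{538\rho}.
$$
The exponent on the left is at least $3\rho/5-28\ge 0.544\rho$. Since $q>10^{1000}$, the left side exceeds $10^{544\rho}$, a contradiction. \qed

\subsection{Proof of Theorem \ref{small}}

Put $\ell=\lceil100/\theta\rceil\le 101/\theta$, and suppose that $n>10\ell$. With $d=[\ell\rho/2]$, take
$$
e=2d+2\ell, \quad k=2\ell, \quad L_+=\ell n, \quad L_-=0, \quad K=(\ell-1)n+\ell.
$$
Let $\mathcal S$ consist of the pairs with $0\le i\le d$, $j\ge0$ and
$$
t^{2(d-i)}|D|^iq^{nj/2}\le q^{(\ell-1)n}.
$$
Then (\ref{support}) follows from (\ref{cond}) and (\ref{sizes}). For large $q$ we have $2t^2\le q^m$ and $t^2|D|\le 2q^{2m-\theta}\le q^{2m-\theta/2}$. Counting the admissible $j$ for each $i$, and summing over $i$, gives
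$$
S\ge(d+1)\left(2\ell-2-\frac dn\log_q(t^2|D|)\right)\ge\frac{\ell\rho}2\left(\ell-2+\frac{\theta\ell}{4m}\right)\ge\frac{\ell\rho}{2}(\ell+10).
$$
On the other hand, $R=\sum_{c=1}^\ell\lceil c\rho\rceil\le\ell\rho(\ell+3)/2$. So $S/(S-R)\le\ell$. As $S\le(e+1)^2\le4^e$ and $e\le3\ell n$, we obtain $H\le 8^{3\ell^2n}$. If $q$ is large in terms of $\theta$, then $2^eH^{k+2}<q^{n/2}<q^{n-m-2}$. Lemma \ref{combined} now gives $n-5\ell<n/2$, a contradiction. \qed

\section{Proof of Theorem \ref{all}}\label{general}

All implied constants in this section are absolute and effectively computable. Put $\ell=20\delta^{-2}\ge20$. Given a nontrivial solution, we must show that $m\ll\ell^9$. We may assume that $m\ge100\ell^3$.

\subsection{Bounding $n/m$}

Let $\mathcal S$ consist of all pairs of nonnegative integers with $mi+nj/2\le(\ell+15)n$, and take
$$
e=[2(\ell+15)\rho], \quad k=[2\ell+30], \quad L_\pm=(1\pm\delta)\ell n, \quad K=(\ell+15)n+e/2.
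$$
Then (\ref{support}) holds, $e\le4\ell\rho$ and $k\le4\ell$. Comparing lattice points with areas, we have $S\ge\rho(\ell+15)^2$ and $R(L)\le(L+2n)^2/(2mn)$. Hence
$$
R\le\rho\left((\ell+2)^2+\delta^2\ell^2\right)<\rho(\ell+12)^2.
$$
It follows that $S/(S-R)\le(\ell+15)/3\le\ell$. Since $S\le(e+1)^2\le4^e$, this gives
$$
H\le 8^{e\ell}\le q^{12\ell^2\rho}.
$$

By (\ref{unbalanced}),
$$
q_+^{L_+}q_-^{L_-}=q^{\ell n}(q_+/q_-)^{\delta\ell n}\ge q^{(\ell+20)n}.
$$
If $\Lambda_\nu\ne0$, Lemma \ref{divis} and the bound $\sigma<q^2$ therefore imply that
$$
5n\le m\nu+12\ell^2\rho+6\ell\rho\le m\nu+n,
$$
so that $\nu\ge4\rho$. In particular, $\Lambda_0=0$.

If $\rho\ge3$, then $H<q^{n/2}<q^{n-m-2}$. Lemma \ref{nonzero} and (\ref{Delta1}) then provide a $\nu$ with
$$
4\rho\le\nu\le k+\frac{12(k+1)\ell^2\rho}{m-1}\le4\ell+\rho.
$$
So in every case $\rho\le2\ell$, whence
\begin{equation}\label{bounded}
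e\le8\ell^2 \quad\mbox{and}\quad \|g\|\le q^{24\ell^3}.
\end{equation}

\subsection{Reduction to one variable}

Let $F(x,w)=t^2+Mx+Nw$. For $u\in\{0,1\}$, define
$$
A_u(x,w)=\sum_{\substack{(i,j)\in\mathcal S\\ j\equiv u \ (\mathrm{mod}\ 2)}}c_{ij}\,t^{e-2i-j}(t^2+Mx)^iF(x,w)^{[j/2]}.
$$
Since $MN\neq0$, the polynomials $t^2+Mx$ and $F$ are algebraically independent, so $A_0$ and $A_1$ are not both zero. As $F$ is not a square, $\Psi=A_0^2-FA_1^2$ is nonzero. Its total degree is at most $e$, and its degree in $w$ is at most $k$. By (\ref{bounded}),
$$
\|\Psi\|\le(1+3q)(3q)^e\|g\|^2\le q^E, \quad\mbox{where } E=50\ell^3.
$$
By (\ref{Lambda}), $A_0(q^m,q^n)+YA_1(q^m,q^n)=\Lambda_0=0$, and hence $\Psi(q^m,q^n)=0$.

Give $x$ and $w$ the weights $m$ and $n$. A term of $\Psi$ of greatest weight must be cancelled by the others at $(q^m,q^n)$, so the weight of some other term is within $E$ of it. Thus
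$$
|ma-nb|\le E
$$
for integers $a,b$, not both zero, with $|a|\le8\ell^2$ and $|b|\le4\ell$. Since $E<m<n$, we have $1\le b\le a$, after changing both signs if necessary. Put $s=\min\{[m/b],[n/a]\}$. As $|m/b-n/a|\le E/(ab)$,
\begin{equation}\label{rem}
0\le m-bs\ll\ell^3, \qquad 0\le n-as\ll\ell^3.
\end{equation}
We now have $Y^2=f(q^s)$, where
$$
f(x)=t^2+Mq^{m-bs}x^b+Nq^{n-as}x^a.
$$

The polynomial $f$ is not a square in $\mathbb C[x]$. Indeed, if $a=b$, then $f$ is nonconstant, because $Y^2\ne t^2$, and its roots are simple. Suppose that $b<a$. The square of a polynomial with at least three terms has at least four terms, as one sees from its two lowest and two highest terms. So $f$ could only be the square of a binomial, and then our solution would be trivial.

\subsection{Bounding $m$}

Put $G(z)=t^{-2}f(4t^2z)$ and $z_0=q^s/(4t^2)$. Then $G\in1+4z\mathbb Z[z]$, $G(z_0)=(Y/t)^2$ and $\log_q\|G\|\ll\ell^3$. By the binomial theorem, $\sqrt G$ lies in $1+z\mathbb Z[[z]]$, and its coefficient of $z^j$ has absolute value at most $\|G\|^j$.

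Let $h=\lceil a/\delta\rceil\ll\ell^{5/2}$. Siegel's lemma, with $2h+1$ equations and $2h+2$ unknowns, gives $B_0,B_1\in\mathbb Z[z]$, not both zero and of degree at most $h$, such that
$$
B_0-B_1\sqrt G\in z^{2h+1}\mathbb Z[[z]] \quad\mbox{and}\quad \log_q(\|B_0\|+\|B_1\|)\ll h^2\ell^3\ll\ell^8.
$$
If $p\mid q$ and $v_p(z_0)>0$, the series $\sqrt G$ converges $p$-adically at $z_0$ to $\pm Y/t$. Sort these primes by the sign, and assign the other primes dividing $q$ to either class. After changing the sign of $Y$ if necessary, we obtain a coprime factorization $q=q_1q_2$, with $q_1\ge q^{(1+\delta)/2}$, such that the integer
$$
\Omega=(4t^2)^h\left(tB_0(z_0)-YB_1(z_0)\right)
$$
satisfies $v_p(\Omega)\ge2hv_p(z_0)$ for all $p\mid q_1$. (This inequality is automatic when $v_p(z_0)\le0$.)

If $\Omega\ne0$, then, since $4t^2\le q^3$,
$$
q^{(1+\delta)hs-6h}\le|\Omega|\le q^{hs+n/2+O(\ell^8)}.
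$$
Hence $as\le\delta hs\le n/2+O(\ell^8)$, and (\ref{rem}) gives $m<n\ll\ell^8$.

If $\Omega=0$, then $z_0$ is a root of $B_0^2-GB_1^2$. This polynomial is nonzero, because $G$ is not a square. So $z_0\le\|B_0^2-GB_1^2\|$, which gives $s\ll\ell^8$. By (\ref{rem}) and the bound $b\le4\ell$, we obtain $m\ll\ell^9$. This proves the stated bound for $m$.

\subsection{Bounding $n$}\label{mordell}

As in \cite{BS}, we pass to a Mordell equation; here $M=0$ is allowed. Let $D\ne0$, $N$ and $q$ be given, and suppose that $Y^2=D+Nq^n$. Writing $n=3n'+n_0$ with $0\le n_0\le2$, we have
$$
(Nq^{n_0}Y)^2=(Nq^{n'+n_0})^3+N^2q^{2n_0}D.
$$
Baker \cite{Ba} proved that, for a nonzero integer $\kappa$, the integer solutions of $U^2=V^3+\kappa$ satisfy $\max\{|U|,|V|\}<\exp\big((10^{10}|\kappa|)^{10^4}\big)$. Thus $n$ is effectively bounded in terms of $D$, $N$ and $q$. For fixed $q$ and bounded $m$ there are only finitely many pairs $(D,N)$, and Theorem \ref{all} follows. \qed

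\section{Proofs of Corollary \ref{finite} and Theorem \ref{ten}}

By Theorem \ref{main}, the solutions in Corollary \ref{finite} have $q<10^{1000}$. Theorem \ref{all} applies to each such $q$, and this proves the corollary.

For Theorem \ref{ten}, suppose that $Y>10$, that $10\nmid Y$, and that $Y^2$ has at most three nonzero decimal digits. Then
$$
Y^2=C+M\cdot10^m+N\cdot10^n, \qquad 1\le C,N\le9, \quad 0\le M\le9, \quad 1\le m<n.
$$
If $m=1$, Section \ref{mordell} bounds $Y$ effectively. If $m\ge2$, then $C$ is a square modulo $100$, so $C=t^2$ with $t\in\{1,2,3\}$. By Theorem \ref{all}, either $Y$ is effectively bounded or the solution is trivial. In the latter case $N\cdot10^n$ is a square, so $n=2b$ and $N=r^2$ with $r\in\{1,2,3\}$. Then $M\cdot10^m=2rt\cdot10^b$ and $Y=r\cdot10^b+t$. As $M$ is a single digit, $rt\le4$. \qed

\section{Concluding remarks}

The constant $10^{1000}$ has not been optimized. It comes mainly from Siegel's lemma, and we do not see how to bring it within reach of computation. Our arguments also leave open the effective solution of $Y^2=C+Mq^m+Nq^n$ when the digit $C$ is not a square.

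To remove the dependence on $\delta(q)$ from Theorem \ref{all}, one would need an absolute bound for $n$ in the equation $ax^n-by^n=2$, in positive integers with $ab<xy$. Indeed, this equation implies that $(by^n+1)^2=1+ab(xy)^n$.

Finally, a height bound for rational points on curves of genus at least two, linear in the height of the curve, is taken as a hypothesis in \cite[Assumption 1]{Cu}, where a formal proof of it is reported. Applied to curves $y^2=D+N'x^5$, it would bound $n/m$ by an enormous absolute constant. This would give a qualitative form of Theorem \ref{small} with no restriction on $t^2|M|$. Together with the argument of Section \ref{gap}, it would also give Theorem \ref{main} with a far larger threshold. Nothing proved here depends on that bound.

\end{document}
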